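\documentclass[10pt,letterpaper,oneside,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\1}{\mathbf 1}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\glue}{\mathsf{glue}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\apd}{\mathsf{apd}}
\newcommand{\rid}{\mathsf{idr}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\dev}{\mathsf{dev}}
\newcommand{\colim}{\mathsf{colim}}
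\newcommand{\Cocone}{\mathsf{Cocone}}
\newcommand{\Sq}{\mathsf{Sq}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\Ov}{\mathsf{Over}}
\newcommand{\fcoh}{f^{\mathsf{coh}}}
\newcommand{\fov}{f^{\mathsf{over}}}
\newcommand{\act}{\triangleright}

\begin{document}

\title{Coslice Colimits via Commuting Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hart and Favonia showed, in homotopy type theory, that a graph-indexed colimit in a coslice of a universe can be built as a pushout of ordinary colimits. We give a short proof of their theorem, for the same cocone and in the same type theory. We show that cocones in the coslice are naturally equivalent to commuting squares on the span that defines the pushout. Naturality rests on two equations, both of which hold by reflexivity after path induction. The theorem then follows from the universal property of the pushout. The argument also shows that an arbitrary cocone is colimiting exactly when its square is a pushout.
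\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work in homotopy type theory (HoTT)~\cite{Uni13} and consider colimits over graphs in the coslice $A/\U$ of a universe $\U$ under a type $A$. Our aim is to simplify the proof of the theorem that relates them to colimits in $\U$.

\subsubsection*{The main connection (Section~\ref{sec:constr})}

Let $F$ be a diagram in $A/\U$ over a graph. Let $C$ be the colimit of its underlying diagram of types, and let $D$ be the colimit of the constant diagram at $A$. Hart and Favonia~\cite{HF,CSL} equip the pushout $P$ of a span $A \leftarrow D \to C$ with a cocone $\K$ under $F$. Their main theorem \cite[Theorem 5.4.3]{HF} says that post-composition with $\K$ is an equivalence
\[
\big((P,\inl) \to_A (T,t)\big) \ \simeq \ \Cocone_F(T,t)
\]
for every object $(T,t)$ of $A/\U$.

Their proof, the only earlier one in HoTT that we know of, defines an inverse by recursion and checks both round trips. The $\beta$-rules for path constructors are merely paths, so each round trip requires an identity between long composites of $2$-paths containing these rules. One of the two calculations occupies several pages, and the other is completed in Agda.

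\subsubsection*{Cocones are squares (Section~\ref{sec:squares})}

We factor post-composition through the type $\Sq(T,t)$ of commuting squares on the span whose side $A \to T$ is $t$:
\[
\big((P,\inl) \to_A (T,t)\big) \longrightarrow \Sq(T,t) \xrightarrow{\ \Phi\ } \Cocone_F(T,t).
\]
The first map is an equivalence by the universal property of $P$, and the second by those of $C$ and $D$. So neither round trip has to be computed.

Composing equivalences in this way is the familiar categorical strategy. The real task is to identify the composite with post-composition. Indeed, Hart~\cite{Hart} shows that the analogous step can fail when one tries to prove that left adjoints between wild categories preserve colimits. Here the task amounts to the naturality of $\Phi$, which concerns neither $P$ nor any inverse map. We build the $2$-dimensional part of $\Phi$ in two stages, chosen so that every path involved in either stage can be eliminated by path induction. Each stage then becomes an identity function, and its naturality becomes reflexivity (Lemma~\ref{lem:key}). This replaces both calculations of~\cite{HF}.

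The construction and the statement are due to Hart and Favonia. Our tools are standard: the passage from induction principles to universal properties (see \cite{AGS,Soj}), dependent paths that compute on reflexivity (see \cite{LB}), and the folklore device of generalizing a $\beta$-rule to a variable in order to induct on it. We reprove the main theorem (Theorem~\ref{thm:main}) and the creation of colimits over trees (Corollary~\ref{cor:tree}). We do not revisit the later results of~\cite{HF}, such as the formula for the action on maps. Unlike theirs, our proof has not been mechanized.

\section{Type system}

We use Martin-L\"of type theory with function extensionality, pushouts, and colimits over graphs, all of which are available in the system of~\cite{HF}. The $\beta$-rules are definitional for point constructors and are paths for path constructors. We use neither univalence nor any truncation hypothesis, and no step depends on universe levels.

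We freely use the following facts from \cite[Sections 4.7 and 5.8]{Uni13}. Equivalences satisfy two-out-of-three. A fiberwise map is a fiberwise equivalence if and only if its total map is an equivalence, and reindexing a $\Sigma$-type along an equivalence is an equivalence. For every dependent function $h$, the type $\sum_{h'} h \sim h'$ is contractible. Hence a homotopy with a free endpoint may be assumed to be $\lambda x.\refl$ (\emph{homotopy induction}).

\subsection*{Remark on notation}

We write $=$ for paths, $\equiv$ for definitional equality, and $\ell_*$ for transport along $\ell$. Concatenation associates to the right and is defined by induction on its first argument, as in the HoTT-Agda library used by~\cite{HF}. Thus
\[
\refl \cdot s \equiv s, \qquad \refl^{-1} \equiv \refl, \qquad \refl_*(s) \equiv s, \qquad \ap_f(\refl) \equiv \refl, \qquad \apd_H(\refl) \equiv \refl .
\]
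The right unit law is denoted by $\rid(s) : s \cdot \refl = s$.

\section{Colimits}

Fix a graph $\Gamma$, that is, a type $\Gamma_0$ of vertices with a family $\Gamma_1(i,j)$ of types of edges. The letter $g$ always denotes an edge from $i$ to $j$, and quantification over $g$ includes quantification over $i$ and $j$.

\subsection{Ordinary colimits}

A diagram $G$ of types consists of types $G_i$ and functions $G_g : G_i \to G_j$. Its colimit is the higher inductive type with constructors $\iota_i : G_i \to \colim(G)$ and $\kappa_g : \iota_j \circ G_g \sim \iota_i$. The following universal properties are well known. We include the proof for completeness.

\begin{lemma}\label{lem:up}
For every family $E$ over $\colim(G)$ and every type $T$, the maps
\begin{align*}
\dev &: \Big(\prod_{z} E(z)\Big) \to \sum_{s : \prod_{i,x} E(\iota_i(x))} \ \prod_{g,x} \kappa_g(x)_*\big(s_j(G_g(x))\big) = s_i(x), \\
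\ev &: (\colim(G) \to T) \to \sum_{r : \prod_i G_i \to T} \ \prod_g r_j \circ G_g \sim r_i
\end{align*}
given by $\dev(H) \coloneqq (H \circ \iota, \apd_H \circ \kappa)$ and $\ev(k) \coloneqq (k \circ \iota, \ap_k \circ \kappa)$ are equivalences.
\end{lemma}

\begin{proof}
The eliminator $\ind$ is a section of $\dev$ by its $\beta$-rules. Given $H$, put $H' \coloneqq \ind(\dev(H))$. We prove $H' \sim H$ by colimit induction, using $\refl$ on points. For any $\ell : z = z'$, $v : H'(z) = H(z)$, and $v' : H'(z') = H(z')$, induction on $\ell$ shows that $\ell_*(v) = v'$ follows from
\[
\ap_{\ell_*}(v) \cdot \apd_H(\ell) = \apd_{H'}(\ell) \cdot v'.
\]
When $\ell$ is $\kappa_g(x)$ and $v, v'$ are $\refl$, this holds by the $\beta$-rule for $H'$ and the unit law. The proof for $\ev$ is the same, with the recursor $\rec$ in place of $\ind$ and the condition $v \cdot \ap_H(\ell) = \ap_{H'}(\ell) \cdot v'$.
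\end{proof}

\subsection{Coslice colimits}

We recall the definitions of~\cite{HF}. An object of $A/\U$ is a type $T$ with a function $t : A \to T$. An \emph{$A$-map} $(T,t) \to_A (T',t')$ is a function $f : T \to T'$ with a homotopy $f_p : f \circ t \sim t'$. We refer to it by $f$. It acts on paths $s : y = t(a)$ by
\[
\bar f(s) \ \coloneqq \ \ap_f(s) \cdot f_p(a) \ : \ f(y) = t'(a).
\]
Given $r : X \to T$ and paths $p : x = x'$, $h : r(x) = y$, $s : r(x') = t(a)$, and $s' : y = t(a)$, put
\[
\Coh_r(p,h,s,s') \ \coloneqq \ \big( h^{-1} \cdot \ap_r(p) \cdot s = s' \big).
\]
Induction on $p$ and $h$ gives a path
\[
\Theta(p,h,s) \ : \ \ap_f(h)^{-1} \cdot \ap_{f \circ r}(p) \cdot \bar f(s) = \bar f\big(h^{-1} \cdot \ap_r(p) \cdot s\big)
\]
with $\Theta(\refl,\refl,s) \equiv \refl$. So $f$ acts on elements $e : \Coh_r(p,h,s,s')$ by
\[
\fcoh(e) \ \coloneqq \ \Theta(p,h,s) \cdot \ap_{\bar f}(e) \ : \ \Coh_{f \circ r}\big(p, \ap_f(h), \bar f(s), \bar f(s')\big).
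\]

For the rest of the paper, fix a diagram $F$ in $A/\U$ over $\Gamma$. It consists of objects $(F_i,b_i)$ and $A$-maps $(F_g,p_g)$, where $b_i : A \to F_i$ and $p_g : F_g \circ b_i \sim b_j$.

\begin{definition}\label{def:cocone}
The type $\Cocone_F(T,t)$ consists of the tuples $(r,h,s,e)$ with
\begin{align*}
r_i &: F_i \to T, & h_g &: r_j \circ F_g \sim r_i, \\
s_i &: r_i \circ b_i \sim t, & e_g &: \textstyle\prod_{a : A} \Coh_{r_j}\big(p_g(a), h_g(b_i(a)), s_j(a), s_i(a)\big).
\end{align*}
We call $(r,h)$ the \emph{underlying cocone}. \emph{Post-composition} by an $A$-map $f$ is defined pointwise:
\[
f \act (r,h,s,e) \ \coloneqq \ \big(f \circ r, \ \ap_f \circ h, \ \bar f \circ s, \ \fcoh \circ e\big).
\]
A cocone $K$ on $(T,t)$ is \emph{colimiting} if $f \mapsto f \act K$ is an equivalence from $(T,t) \to_A (T',t')$ to $\Cocone_F(T',t')$ for every $(T',t')$.
\end{definition}

This is the definition of \cite[Section 5.2]{HF}, where the same four fields are grouped into pairs $(r_i,s_i)$ and $(h_g,e_g)$.

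\subsection{The pushout construction}\label{sec:constr}

Let $C$ be the colimit of the types $F_i$, with constructors $\iota$ and $\kappa$. Let $D$ be the colimit of the constant diagram at $A$, with constructors $\iota^A$ and $\kappa^A$. Put
\[
w_g(a) \ \coloneqq \ \ap_{\iota_j}(p_g(a))^{-1} \cdot \kappa_g(b_i(a)) \ : \ \iota_j(b_j(a)) = \iota_i(b_i(a)).
\]
Recursion defines $\psi : D \to C$ and $\nabla : D \to A$ with
\begin{align*}
\psi(\iota^A_i(a)) &\equiv \iota_i(b_i(a)), & \beta_\psi(g,a) &: \ap_\psi(\kappa^A_g(a)) = w_g(a), \\
\nabla(\iota^A_i(a)) &\equiv a, & \beta_\nabla(g,a) &: \ap_\nabla(\kappa^A_g(a)) = \refl_a .
\end{align*}
Form the pushout
\[
\begin{tikzcd}
D \arrow[r,"\psi"] \arrow[d,"\nabla"'] & C \arrow[d,"\inr"] \\
A \arrow[r,"\inl"'] & P
\end{tikzcd}
\]
with $\glue : \inl \circ \nabla \sim \inr \circ \psi$, and put $\tau(d) \coloneqq \glue(d)^{-1}$. Hart and Favonia's cocone on $(P,\inl)$ is
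\[
\K \ \coloneqq \ \big(\inr \circ \iota, \ \ap_{\inr} \circ \kappa, \ \tau \circ \iota^A, \ \epsilon\big).
\]
To describe $\epsilon_g(a)$, we name the paths attached to $g$ and $a$:
\begin{equation}\label{eq:edge}\tag{\texttt{edge}}
\begin{gathered}
p \coloneqq p_g(a), \qquad c \coloneqq \kappa_g(b_i(a)), \qquad \ell \coloneqq \kappa^A_g(a), \\
w \coloneqq w_g(a), \qquad q \coloneqq \refl_a, \qquad \beta \coloneqq \beta_\psi(g,a), \qquad \beta' \coloneqq \beta_\nabla(g,a).
\end{gathered}
\end{equation}
With $s \coloneqq \tau(\iota^A_j(a))$ and $s' \coloneqq \tau(\iota^A_i(a))$, the path $\epsilon_g(a)$ is the chain
\begin{align*}
\ap_{\inr}(c)^{-1} \cdot \ap_{\inr \circ \iota_j}(p) \cdot s
&= \ap_{\inr}(w)^{-1} \cdot s \cdot \ap_{\inl}(q) && \text{(induction on $p$, $c$)} \\
&= \ap_{\inr}(w)^{-1} \cdot s \cdot \ap_{\inl}(\ap_\nabla(\ell)) && \text{(via $\beta'$)} \\
&= \ap_{\inr}(\ap_\psi(\ell))^{-1} \cdot s \cdot \ap_{\inl}(\ap_\nabla(\ell)) && \text{(via $\beta$)} \\
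&= \ell_*(s) && \text{(induction on $\ell$)} \\
&= s' && (\apd_\tau(\ell)).
\end{align*}
The base cases of the first and fourth steps are $\rid(s)^{-1}$ and $\rid(s)$, respectively.

\section{Cocones are squares}\label{sec:squares}

For an object $(T,t)$ of $A/\U$, define the type of \emph{squares}, and the action of an $A$-map $f$ on it, by
\[
\Sq(T,t) \ \coloneqq \ \sum_{k : C \to T} k \circ \psi \sim t \circ \nabla, \qquad\qquad f \act (k,H) \ \coloneqq \ (f \circ k, \ \bar f \circ H).
\]
A square $(k,H)$ supplies the first three fields of a cocone by restriction to the constructors. We will obtain the fourth from $\apd_H(\kappa^A_g(a))$.

\subsection{Two path inductions}

We cannot induct on all the paths in \eqref{eq:edge} at once, since their endpoints depend on one another. We therefore split them into two groups, which communicate through the following type. In this subsection, the letters of \eqref{eq:edge} denote \emph{variables}.

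Let $k : C \to T$ and $t : A \to T$. For paths $w : z = z'$ in $C$ and $q : a = a'$ in $A$, and for $s : k(z) = t(a)$ and $s' : k(z') = t(a')$, define the type of dependent paths
\[
\Ov(w,q,s,s') \ \coloneqq \ \big( q_*(w_*(s)) = s' \big),
\]
where we transport in each argument of the family $(z,a) \mapsto (k(z) = t(a))$ in turn. Note that $\Ov(\refl,\refl,s,s') \equiv (s = s')$. An $A$-map $f : (T,t) \to_A (T',t')$ induces
\[
\fov \ : \ \Ov(w,q,s,s') \to \Ov(w,q,\bar f(s),\bar f(s')),
\]
defined by induction on $w$ and $q$ as $\ap_{\bar f}$. Its codomain is formed with $f \circ k$ and $t'$ in place of $k$ and $t$. We leave these parameters implicit.

\begin{definition}\label{def:nurho}
We define two equivalences.
\begin{enumerate}[label=(\arabic*)]
\item Let $\ell : d = d'$ in $D$, $w : \psi(d) = \psi(d')$, $q : \nabla(d) = \nabla(d')$, $\beta : \ap_\psi(\ell) = w$, and $\beta' : \ap_\nabla(\ell) = q$. For $s : k(\psi(d)) = t(\nabla(d))$ and $s' : k(\psi(d')) = t(\nabla(d'))$, define
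\[
\nu \ : \ (\ell_*(s) = s') \ \simeq \ \Ov(w,q,s,s')
\]
by induction on $\beta$ and $\beta'$, whose endpoints $w$ and $q$ are free, and then on $\ell$. Both types become $s = s'$, and we take the identity.

\item Let $p : x = x'$ in $F_j$, $c : \iota_j(x) = z$ in $C$, and $a : A$. For $s : k(\iota_j(x')) = t(a)$ and $s' : k(z) = t(a)$, define
\[
\rho \ : \ \Ov\big(\ap_{\iota_j}(p)^{-1} \cdot c, \, \refl_a, \, s, s'\big) \ \simeq \ \Coh_{k \circ \iota_j}\big(p, \ap_k(c), s, s'\big)
\]
by induction on $p$ and $c$, whose endpoints $x'$ and $z$ are free. Again both types become $s = s'$, and we take the identity.
\end{enumerate}
\end{definition}

Write $u(c) : \ap_f(\ap_k(c)) = \ap_{f \circ k}(c)$ for the usual path, with $u(\refl) \equiv \refl$.

\begin{lemma}\label{lem:key}
Let $f : (T,t) \to_A (T',t')$. In the respective contexts of Definition~\ref{def:nurho}, we have
\begin{enumerate}[label=\textup{(\arabic*)}]
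\item $\fov\big(\nu(\apd_H(\ell))\big) = \nu\big(\apd_{\bar f \circ H}(\ell)\big)$ for every $H : k \circ \psi \sim t \circ \nabla$;
\item $u(c)_*\big(\fcoh(\rho(n))\big) = \rho\big(\fov(n)\big)$ for every $n$ in the domain of $\rho$.
\end{enumerate}
The transport in \textup{(2)} is in the family $h \mapsto \Coh_{f \circ k \circ \iota_j}(p,h,\bar f(s),\bar f(s'))$.
\end{lemma}

\begin{proof}
For (1), induct on $\beta$, $\beta'$, and then $\ell$. Both occurrences of $\nu$ become identity functions, $\fov$ becomes $\ap_{\bar f}$, and both $\apd$ terms become $\refl$. So both sides compute to $\refl$.

For (2), induct on $p$ and $c$. Now $u(c)_*$ and both occurrences of $\rho$ become identity functions, $\fov$ becomes $\ap_{\bar f}$, and the path $\Theta$ in $\fcoh$ becomes $\refl$. So both sides compute to $\ap_{\bar f}(n)$.
\end{proof}

\subsection{The comparison map}

At the values \eqref{eq:edge}, the codomain of $\nu$ is definitionally the domain of $\rho$. Hence we can define $\Phi : \Sq(T,t) \to \Cocone_F(T,t)$ by
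\[
\Phi(k,H) \ \coloneqq \ \Big( k \circ \iota, \ \ \ap_k \circ \kappa, \ \ H \circ \iota^A, \ \ \lambda g.\lambda a.\, \rho\big(\nu(\apd_H(\kappa^A_g(a)))\big) \Big).
\]

\begin{lemma}\label{lem:equiv}
The map $\Phi$ is an equivalence.
\end{lemma}

\begin{proof}
The first two fields of $\Phi(k,H)$ form $\ev(k)$, and $\ev$ is an equivalence by Lemma~\ref{lem:up} for $C$. So it suffices to fix $k$ and show that the map from $H$ to the last two fields is an equivalence. This map is $\dev$ for the family $d \mapsto (k(\psi(d)) = t(\nabla(d)))$, followed by the equivalence $\rho \circ \nu$ at each $g$ and $a$. Now apply Lemma~\ref{lem:up} for $D$.
\end{proof}

\begin{lemma}\label{lem:nat}
For all $(k,H) : \Sq(T,t)$ and $f : (T,t) \to_A (T',t')$, we have
\[
f \act \Phi(k,H) \ = \ \Phi(f \act (k,H)).
\]
\end{lemma}

\begin{proof}
The two cocones have definitionally equal fields $r$ and $s$. To identify cocones $(r,h,s,e)$ and $(r,h',s,e')$, it suffices to give homotopies $U_g : h_g \sim h'_g$ and paths $U_g(b_i(a))_*(e_g(a)) = e'_g(a)$. Indeed, homotopy induction on $U$ reduces this claim to function extensionality.

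Take $U_g(x) \coloneqq u(\kappa_g(x))$. At the values \eqref{eq:edge}, parts (2) and (1) of Lemma~\ref{lem:key} give the required path:
\[
u(c)_*\big(\fcoh(\rho(\nu(\apd_H(\ell))))\big)
\ = \ \rho\big(\fov(\nu(\apd_H(\ell)))\big)
\ = \ \rho\big(\nu(\apd_{\bar f \circ H}(\ell))\big). \qedhere
\]
\end{proof}

One could take $\Phi(\inr,\tau)$ as the definition of the cocone on $P$. The next lemma serves only to confirm that this is the cocone of~\cite{HF}.

\begin{lemma}\label{lem:same}
We have $\K = \Phi(\inr,\tau)$.
\end{lemma}

\begin{proof}
The first three fields agree definitionally. Write $\epsilon_g(a)$ as $\epsilon' \cdot \epsilon''$, where $\epsilon'$ is the first step of its chain and $\epsilon''$ consists of the other four. For arbitrary $w$ and $q$, define
\[
\mu \ : \ \Ov(w,q,s,s') \to \big(\ap_{\inr}(w)^{-1} \cdot s \cdot \ap_{\inl}(q) = s'\big)
\]
by induction on $w$ and $q$ as $n \mapsto \rid(s) \cdot n$.

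The path $\epsilon''$ makes sense in the context of Definition~\ref{def:nurho}(1), with $s \coloneqq \tau(d)$ and $s' \coloneqq \tau(d')$. There $\epsilon'' = \mu(\nu(\apd_\tau(\ell)))$, since induction on $\beta$, $\beta'$, and $\ell$ turns both sides into $\rid(s) \cdot \refl$. The path $\epsilon'$ makes sense in the context of Definition~\ref{def:nurho}(2). There $\epsilon' \cdot \mu(n) = \rho(n)$ for all $n$, since induction on $p$ and $c$ turns this into $\rid(s)^{-1} \cdot \rid(s) \cdot n = n$. Together these give $\epsilon_g(a) = \rho(\nu(\apd_\tau(\ell)))$.
\end{proof}

\subsection{The universal property}

A square $(k,H) : \Sq(T,t)$ is a \emph{pushout square} if, for every type $T'$, the map
\begin{equation}\label{eq:po}\tag{\texttt{po}}
(T \to T') \to \sum_{t' : A \to T'} \Sq(T',t'), \qquad f \mapsto (f \circ t, \ f \circ k, \ \ap_f \circ H)
\end{equation}
is an equivalence. The square $(\inr,\tau)$ is a pushout square. Indeed, by \cite[Lemma 6.8.2]{Uni13}, the map $f \mapsto (f \circ \inl, f \circ \inr, \ap_f \circ \glue)$ is an equivalence from $P \to T'$ to $\sum_{t'}\sum_{k'} t' \circ \nabla \sim k' \circ \psi$. Reversing the homotopy is also an equivalence, and $\ap_f$ preserves inverses.

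\begin{theorem}\label{thm:main}
For every square $S : \Sq(T,t)$, the cocone $\Phi(S)$ is colimiting if and only if $S$ is a pushout square. In particular, $\K$ is colimiting: for every $(T',t') : A/\U$, the map
\[
\big((P,\inl) \to_A (T',t')\big) \to \Cocone_F(T',t'), \qquad f \mapsto f \act \K
\]
is an equivalence.
\end{theorem}

\begin{proof}
Write $S$ as $(k,H)$ and fix $T'$. By Lemmas~\ref{lem:equiv} and~\ref{lem:nat}, the map $f \mapsto f \act \Phi(S)$ is an equivalence exactly when $f \mapsto f \act S$ is one. The latter holds for all $t'$ exactly when the total map
\[
\sum_{t' : A \to T'} \big((T,t) \to_A (T',t')\big) \ \to \ \sum_{t' : A \to T'} \Sq(T',t')
\]
is an equivalence. Since $\sum_{t'} f \circ t \sim t'$ is contractible, $f \mapsto (f \circ t, f, \lambda a.\refl)$ is an equivalence from $T \to T'$ to the domain of the total map. The composite of the two sends $f$ to
\[
\big(f \circ t, \ f \circ k, \ \lambda d.\, \ap_f(H(d)) \cdot \refl\big),
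\]
so it is homotopic to \eqref{eq:po} by the unit law. This proves the first claim. The second follows from Lemma~\ref{lem:same} by taking $S \coloneqq (\inr,\tau)$.
\end{proof}

\begin{note}
We also recover the computational behavior of the inverse observed in~\cite{HF}. Let $K \coloneqq (r,h,s,e)$ be a cocone on $(T,t)$. Since $\rec$ is inverse to $\ev$, the proof of Lemma~\ref{lem:equiv} gives $K$ a preimage under $\Phi$ of the form $(\rec(r,h),H)$. Pushout recursion on $t$, $\rec(r,h)$, and $\lambda d.H(d)^{-1}$ yields $f : P \to T$. By the $\beta$-rule for $f$ and Lemmas~\ref{lem:nat} and~\ref{lem:same}, we have $(f,\lambda a.\refl) \act \K = K$. The function $f$ computes definitionally to $t$ on $\inl$ and to $\rec(r,h)$ on $\inr$.
\end{note}

Because Theorem~\ref{thm:main} applies to every cocone, it yields preservation and reflection of colimits over trees in a single step. Here $\Gamma$ is a \emph{tree} if its graph quotient, that is, the colimit $\lvert\Gamma\rvert$ of the constant diagram at $\1$, is contractible.

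\begin{corollary}[{\cite[Corollary 5.4.6]{HF}}]\label{cor:tree}
If $\Gamma$ is a tree, then a cocone under $F$ is colimiting in $A/\U$ if and only if its underlying cocone is colimiting in $\U$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:equiv}, we may assume that the cocone is $\Phi(k,H)$, with underlying cocone $\ev(k)$. Lemma~\ref{lem:up} and function extensionality identify $D \to T'$ with $\lvert\Gamma\rvert \to (A \to T')$. By $\beta_\nabla$, this takes $t' \circ \nabla$ to the constant function at $t'$. As $\lvert\Gamma\rvert$ is contractible, ${-} \circ \nabla$ is an equivalence. So $\sum_{t'} k' \circ \psi \sim t' \circ \nabla$ is contractible for each $k' : C \to T'$, and the projection $\sum_{t'} \Sq(T',t') \to (C \to T')$ is an equivalence.

It follows that \eqref{eq:po} is an equivalence exactly when $f \mapsto \ev(f \circ k)$ is one. The paths $u(\kappa_g(x))$ identify this last map with post-composition on $\ev(k)$. Now apply Theorem~\ref{thm:main}.
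\end{proof}

\end{document}
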